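\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{Parallel submanifolds of homogeneous spaces\\ and curvature homogeneity}
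\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A submanifold with parallel second fundamental form in a symmetric space is locally symmetric. We determine what remains of this principle in an arbitrary Riemannian homogeneous space. First, every parallel submanifold is curvature homogeneous in the sense of Singer. Second, nothing more can be said in general: every closed curvature homogeneous manifold with a real algebraic metric embeds as a parallel submanifold in a 2-step nilpotent Lie group. In particular, there are closed parallel submanifolds of homogeneous spaces which are not even locally homogeneous. Third, this phenomenon requires a large first normal space; below explicit bounds, every parallel submanifold is locally homogeneous.
\end{abstract}

\section{Introduction}
Let $f:M\to N$ be an isometric immersion of connected Riemannian manifolds with $n:=\dim M\geq 2$. We write $h$ for its second fundamental form, and $R$ and $R^N$ for the curvature tensors of $M$ and $N$. The span of the values of $h$ at a point is the \emph{first normal space}.

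\begin{definition}
The immersion $f$ is \emph{parallel} if $\nabla h=0$, where $\nabla$ is induced by the Levi-Civita connection of $M$ and the normal connection.
\end{definition}

Parallelity is known to create symmetry. By the work of Ferus \cite{Fe} and Str\"ubing \cite{St}, complete parallel submanifolds of Euclidean space are extrinsically symmetric. If $N$ is a symmetric space, then $M$ is locally symmetric (see \cite[Lemma~3.3]{Ch}). Jentsch \cite{J} proved that, for $N$ of compact or non-compact type, a complete irreducible parallel submanifold of dimension at least three is an orbit of a group of isometries of $N$, unless it lies in a flat.

These results depend on the equation $\nabla R^N=0$, whereas the question whether parallel submanifolds are homogeneous makes sense in every homogeneous space. For $h=0$ the answer is classical: totally geodesic submanifolds of homogeneous spaces are locally homogeneous \cite[Ch.~VII, \S8]{KN}, although they need not be orbits \cite{OR}. For $h\neq0$ and non-symmetric $N$, the results known to us are classifications in particular ambient spaces, mostly of dimension three or four; see \cite{IV,CSV} and the survey \cite{Ch}.

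In this article we treat all homogeneous spaces at once. The answer involves the following notion of Singer \cite{Si}.

\begin{definition}
A Riemannian manifold $M$ is \emph{curvature homogeneous} if for all $p,q\in M$ there is a linear isometry $T_pM\to T_qM$ which carries $R_p$ to $R_q$.
\end{definition}

Locally homogeneous manifolds have this property, but the converse fails; see \cite{BKV,BFZ} for examples and history.

\subsection{The main result}
\begin{theorem}\label{th:A}
Let $f:M\to N$ be a parallel isometric immersion into a curvature homogeneous manifold. Then $M$ is curvature homogeneous. More precisely, for all $p,q\in M$ there is a linear isometry $T_pM\to T_qM$ which preserves both $R$ and the tensor $\g{h(\cdot,\cdot)}{h(\cdot,\cdot)}$.
\end{theorem}

Our main result is a converse. We call a closed Riemannian manifold \emph{algebraic} if it is a nonsingular real algebraic set and its metric is a regular tensor, i.e.\ its coefficients are rational functions without poles on $M$. Examples are the compact connected nonsingular algebraic subsets of Euclidean space with the induced metric. Compact homogeneous spaces are algebraic, too, being orbits of representations.

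\begin{theorem}[Main Result]\label{th:main}
For a closed algebraic Riemannian manifold $M$ the following assertions are equivalent:
\begin{enumerate}
\item $M$ is curvature homogeneous.
\item $M$ admits a parallel isometric immersion into a Riemannian homogeneous space.
\item $M$ admits a parallel isometric embedding into a simply connected 2-step nilpotent Lie group with a left-invariant metric.
\end{enumerate}
\end{theorem}

Applied to the isoparametric hypersurfaces of Ferus, Karcher and M\"unzner \cite{FKM}, this answers the above question in the negative.

\begin{corollary}\label{co:FKM}
In dimension $14$, and in infinitely many other dimensions, there are closed parallel submanifolds of homogeneous spaces which are not locally homogeneous.
\end{corollary}

Extrinsic homogeneity fails even for the manifolds to which Jentsch's theorem applies.

\begin{corollary}\label{co:sym}
Every compact irreducible symmetric space of dimension at least two embeds as a parallel submanifold in a homogeneous space $N$ in such a way that the image is not an orbit of any group of isometries of $N$.
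\end{corollary}

The embeddings which we construct have first normal spaces of the largest possible dimension $n(n+1)/2$. For inhomogeneous manifolds with generic holonomy, this can be lowered by at most one.

\begin{theorem}\label{th:C}
Let $M$ be a parallel submanifold of a homogeneous space, and let $\nu$ be the dimension of its first normal spaces.
\begin{enumerate}
\item If $M$ is totally umbilical but not totally geodesic, then $M$ is locally symmetric.
\item If $\nu\leq2$, then $M$ is locally homogeneous.
\item If $M$ is locally irreducible and $\nu<n^2/8-n/4-1$, then $M$ is locally homogeneous. If the restricted holonomy group is $\mathrm{SO}(n)$, it suffices that $\nu<n(n+1)/2-1$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(c) of Theorem~\ref{th:main} needs some regularity hypothesis, because parallel submanifolds of homogeneous spaces are real analytic, while curvature homogeneous metrics need not be \cite{BKV}. We do not claim that algebraicity is the weakest possible hypothesis, and we give no bound for the dimension of the ambient group.

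The idea of the proof is to regard the Lie algebra as an unknown. Its inner product and its bracket pull back to functions of two and three points of $M$, and parallelity becomes a \emph{linear} system for these functions. All obstructions to solving this system are located on the diagonal. All but one of them can be removed by a suitable choice of the inner product, and the remaining one is curvature homogeneity. Describing an immersion by its Gram kernel goes back at least to do Carmo and Wallach \cite{dCW}. The oscillating sections by which we adjust such kernels are those of Nash \cite{Na}; see also \cite{Gr}.

\paragraph{This article is organized as follows:}
Section~\ref{se:2} contains the proofs of Theorems~\ref{th:A} and~\ref{th:C}. In Section~\ref{se:3} we introduce algebraic models and show that each of them yields a parallel embedding. Models are constructed in Section~\ref{se:4}, which ends with the proofs of Theorem~\ref{th:main} and its corollaries. A statement on positive kernels is proved in the appendix.

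\section{The curvature of parallel submanifolds}\label{se:2}
We use the conventions $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and $R(x,y,z,w)=\g{R(x,y)z}{w}$. A skew endomorphism $A$ acts on tensors as a derivation, written $A\cdot R$.

It is well known that $M$ is curvature homogeneous if and only if there is a 1-form $\Gamma$ with values in $\so(TM)$ such that
\begin{equation}\label{eq:CH}
\nabla_zR=\Gamma_z\cdot R\qquad\text{for all }z\in TM.
\end{equation}
Indeed, \eqref{eq:CH} says that $R$ is parallel for the metric connection $\nabla-\Gamma$. Conversely, if $M$ is curvature homogeneous, then $R$ stays in one $\mathrm O(n)$-orbit when written in a parallel frame along a curve. So \eqref{eq:CH} is solvable at every point. The bundle map $L:A\mapsto A\cdot R$ has constant singular values, hence the solution of least norm is
\begin{equation}\label{eq:least}
\Gamma_z=P(L^*L)L^*(\nabla_zR)
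\end{equation}
for a polynomial $P$ with constant coefficients. In particular, it is smooth.

\subsection{Proof of Theorem~\ref{th:A}}
Choose $\Gamma$ with $\nabla^N_zR^N=\Gamma_z\cdot R^N$. Let $R^\top$ be the restriction of $R^N$ to $TM$, and let $\Gamma_z^\top\in\so(TM)$ be the tangential part of $\Gamma_z$. By the Codazzi equation, $R^N$ vanishes on three tangent vectors and one normal vector. Hence, for $z\in TM$,
\[
\nabla_zR^\top=(\nabla^N_zR^N)|_{TM}=(\Gamma_z\cdot R^N)|_{TM}=\Gamma_z^\top\cdot R^\top .
\]
By the Gauss equation, $R=R^\top+Q$ with a curvature tensor $Q$ which is quadratic in $h$, and therefore parallel. Let $\hol\subset\so(T_pM)$ be the holonomy algebra of $M$. Write $\Gamma_z^\top=A_z+B_z$ with $A_z\in\hol$ and $B_z\perp\hol$. Then
\begin{equation}\label{eq:split}
\nabla_zR-A_z\cdot R=B_z\cdot R-\Gamma_z^\top\cdot Q .
\end{equation}
Regard curvature tensors as symmetric operators on $\so(T_pM)$, and let $X\in\hol$. Since $Q$ commutes with $\mathrm{ad}\,X$, we have $[X,QX]=Q[X,X]=0$. Thus, for every $C\in\so(T_pM)$,
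\[
\g{(C\cdot Q)X}{X}=-2\g{[C,X]}{QX}=-2\g{C}{[X,QX]}=0 .
\]
Also $\g{(B_z\cdot R)X}{X}=-2\g{[B_z,X]}{RX}=0$, because $[B_z,X]\perp\hol$ and $RX\in\hol$. So the quadratic form of \eqref{eq:split} vanishes on $\hol$. But the left side of \eqref{eq:split} is a symmetric operator with values in $\hol$. Hence it is zero:
\begin{equation}\label{eq:hol}
\nabla_zR=A_z\cdot R\qquad\text{with }A_z\in\hol .
\end{equation}
The metric connection $\nabla-A$ preserves $R$ and every $\nabla$-parallel tensor, in particular $\g{h}{h}$. Its parallel transport provides the required isometries. \qed

\subsection{Proof of Theorem~\ref{th:C}}
Let $N$ be homogeneous. We first show that a curvature homogeneous, totally umbilical submanifold $M'\subset N$ whose mean curvature vector $H$ has no zeros is locally symmetric. By Theorem~\ref{th:A}, this gives (a). The case of surfaces is trivial, so let $\dim M'\geq3$.

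We begin with a standard argument. If $X$ is a Killing field of $N$, its tangential part $Y$ satisfies $\mathcal L_Yg=2u\,g$ with $u=\g{X}{H}$. Given $p\in M'$, choose $X$ with $X(p)=H(p)$. Then $Y(p)=0$ and $u(p)\neq0$. The Weyl tensor $W$ satisfies $Y(|W|^2)=-4u|W|^2$, so it vanishes at $p$. In dimension three, the same applies to the Cotton tensor. Hence $M'$ is conformally flat.

Now we argue as in \cite{Ta}. The Schouten tensor of $M'$ is a Codazzi tensor with constant eigenvalues $\lambda_i$, and the plane of the $i$-th and $j$-th eigenvectors has curvature $\lambda_i+\lambda_j$. Cartan's identity for such Codazzi tensors reads
\[
\sum_{j:\,\lambda_j\neq\lambda_i}\frac{\lambda_j^2-\lambda_i^2}{(\lambda_j-\lambda_i)^2}=0 .
\]
Taking $|\lambda_i|$ minimal, we see that there are at most two distinct eigenvalues. A Codazzi tensor with at most two eigenvalues, both constant, is parallel. So $M'$ is locally symmetric.

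For (b) and (c), suppose that $M$ is not locally homogeneous. The geodesics of a parallel submanifold solve an analytic differential equation in $N$ (see \cite{St,JR}), so $M$ is analytic. Some irreducible factor $M'$ of its local de Rham decomposition is not locally homogeneous. In particular, $M'$ is neither locally symmetric nor totally geodesic in $N$. By \eqref{eq:hol}, $M'$ is curvature homogeneous. Its second fundamental form in $N$ is the restriction of $h$, which has constant length. By the first part of the proof, $M'$ is not totally umbilical.

The forms $\g{h(\cdot,\cdot)}{\xi}$, restricted to $T_pM'$, make up a holonomy module of dimension at most $\nu$. It therefore contains an irreducible submodule of the traceless symmetric forms. For the groups in Berger's list \cite[Ch.~10]{Be}, the least dimension of such a submodule is as follows:
\[
\begin{array}{c|c|c|c|c}
\mathrm{SO}(n)&\mathrm U(j),\ \mathrm{SU}(j)&\mathrm{Sp}(j),\ \mathrm{Sp}(j)\mathrm{Sp}(1)&\mathrm G_2&\mathrm{Spin}(7)\\ \hline
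n(n+1)/2-1&j^2-1&2j^2-j-1&27&35
\end{array}
\]
Here $n\geq3$ and $j\geq2$. Assertions (b) and (c) follow. \qed

\section{Algebraic models}\label{se:3}
From now on, $(M,g)$ is a closed algebraic Riemannian manifold.

\subsection{Polynomial sections}\label{se:poly}
Invert finitely many polynomials without zeros on $M$ in the coordinate ring of $M$. In this way we obtain a smooth finitely generated algebra $\cA$, with real spectrum $M$, over which $g$ and the dual metric are defined. By Schm\"udgen's theorem \cite{Sch}, every strictly positive element of $\cA$ is a sum of squares. Apply this to a large constant minus the sum of the squares of some generators. We find generators $\ell_1,\dots,\ell_m$ of $\cA$ with $\sum\ell_i^2=1$, and we use them to embed $M$ into the unit sphere of $\R^m$.

Tensors defined over $\cA$ will be called \emph{polynomial}. They are closed under covariant differentiation and metric contraction. Let $f_a$ generate the ideal of $M$. Since $\cA$ is smooth, the conormal sequence splits. So there is a polynomial family of projections $\pi(p):\R^m\to T_pM$ with $1-\pi=\sum v_a\otimes df_a$ for polynomial maps $v_a$. We use $\pi$ to extend covariant tensors from $T_pM$ to $\R^m$.

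A section over $M\times M$ \emph{vanishes to order $j$} if its derivatives of order less than $j$ vanish on the diagonal. Let $I\subset\cA\otimes\cA$ be the ideal generated by the coordinates of $r-p$, where $(p,r)\in M\times M$. Then
\begin{equation}\label{eq:ideal}
\text{a polynomial which vanishes to order $j$ belongs to $I^j$.}
\end{equation}
Indeed, $df_a|_p(r-p)\in I^2$, hence $r-p\equiv\pi(p)(r-p)$ modulo $I^2$. So an element of $I^i$ whose term of order $i$ vanishes on $TM$ lies in $I^{i+1}$.

\subsection{Models and their Lie groups}
Let $E:=S^2TM$, and let $h:TM\times TM\to E$ be the symmetric product. For a constant $t>0$, equip $E$ with the parallel metric given by
\begin{equation}\label{eq:E}
\g{h(x,y)}{h(z,w)}=t\big(\g xz\g yw+\g xw\g yz+4\g xy\g zw\big).
\end{equation}
Define $S_u$ by $\g{S_ux}{y}=\g{h(x,y)}{u}$. On $V:=TM\oplus E$ we have the metric connection
\[
D_x(y+u):=\nabla_xy+h(x,y)+\nabla_xu-S_ux .
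\]
Since $h$ is parallel, the curvature $R^D(x,y)$ preserves $TM$. On $TM$ it differs from $R$ by a tensor of constant curvature. Below, $x,y,z,w$ are tangent vectors, $u,u'\in E$ and $v,v'\in V$.

Let $\cZ$ be the space of polynomial 1-forms, and put $\cV:=\cA\oplus\Gamma(E^*)$, where $\Gamma(E^*)$ denotes the polynomial sections. These $\cA$-modules are generated by the $d\ell_i$, and by $1$ and the $d\ell_i\,d\ell_j$, respectively. Let $\cZ_d$ and $\cV_d$ be the finite-dimensional subspaces in which the coefficients have degree at most $d$.

Evaluation at a point $p$ defines functionals $\theta_x\in\cZ^*$ and $F,\eta_u\in\cV^*$:
\[
\theta_x(\alpha)=\alpha(x),\qquad F(a,\beta)=a(p),\qquad\eta_u(a,\beta)=\beta(u).
\]
We treat them as vector valued tensor fields, and write $F_x$, $F_{xy}$, $F_{xyz}$ for the covariant derivatives of $F$. Put $\eta_{xy}:=\eta_{h(x,y)}$, and define $\sigma$, $\omega$ and $K$ by
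\[
\nabla_x\theta_y=\sigma_{xy}+\omega_{xy},\qquad K_{xy}:=F_{xy}-\eta_{xy},
\]
where $\sigma$ is symmetric and $\omega$ is skew. We view $\sigma$ as a linear map on $E$, so that $\sigma_{h(x,y)}=\sigma_{xy}$. Finally, set
\[
\vi(y+u):=F_y+\eta_u,\qquad\psi(y+u):=\theta_y+\sigma_u,\qquad\vi'_x:=D_x\vi,\qquad\psi'_x:=D_x\psi .
\]
Explicitly,
\begin{equation}\label{eq:prime}
\vi'_xy=K_{xy},\quad\psi'_xy=\omega_{xy},\quad\vi'_xu=\nabla_x\eta_u+F_{S_ux},\quad\psi'_xu=\nabla_x\sigma_u+\theta_{S_ux}.
\end{equation}

A \emph{kernel} is an element $l\in S^2\cZ$ or $k\in S^2\cV$. It is a symmetric bilinear form on $\cZ^*$ or $\cV^*$, which we write as $\g{\cdot}{\cdot}$. At the same time, it is a polynomial section over $M\times M$. Likewise, $c\in\cZ\otimes\Lambda^2\cV$ is both a trilinear form $c(\zeta;\xi,\xi')$ and a section over $M\times M\times M$.

\begin{definition}
A \emph{model} consists of positive definite kernels $l\in S^2\cZ_d$, $k\in S^2\cV_d$ and of some $c\in\cZ_d\otimes\Lambda^2\cV_d$, with $d\geq1$, such that for all $\zeta\in\cZ^*$ and $\xi\in\cV^*$:
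\begin{align}
&\g{\vi v}{\vi v'}+\g{\psi v}{\psi v'}=\g v{v'},\tag{M}\label{M}\\
&\text{the 1-form }y\mapsto c(\zeta;F,F_y)+2\g{\zeta}{\theta_y}\text{ is exact},\tag{A1}\label{A1}\\
&c(\zeta;F_x,\eta_u)=-2\g{\zeta}{\psi'_xu},\tag{A2}\label{A2}\\
&\eps(x,v;\xi):=c(\theta_x;\vi v,\xi)+c(\psi v;F_x,\xi)-2\g{\vi'_xv}{\xi}=0.\tag{B}\label{B}
\end{align}
\end{definition}

The exterior derivative of \eqref{A1} is $c(\zeta;F_x,F_y)=-2\g\zeta{\omega_{xy}}$. Together with \eqref{A2}, this gives
\begin{equation}\tag{A}\label{A}
c(\zeta;F_x,\vi v)=-2\g{\zeta}{\psi'_xv}.
\end{equation}

\begin{proposition}\label{p:model}
Every model yields a parallel isometric embedding $f$ of $M$ into a simply connected 2-step nilpotent Lie group $N$ with a left-invariant metric. Its second fundamental form is given by \eqref{eq:E}. If $\Gamma$ is the tensor with $\Gamma_XY=\nabla^N_XY$ for left-invariant $X,Y$, then
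\begin{equation}\label{eq:Gamma}
\g{\Gamma_zx}{y}=-\g{K_{zx}}{F_y}-\g{\omega_{zx}}{\theta_y}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\fv:=\cV_d^*$ and $\fz:=\cZ_d^*$, with the inner products $k$ and $l$. Make the orthogonal sum $\fv\oplus\fz$ into a Lie algebra in which $\fz$ is central and $[\fv,\fv]\subset\fz$, by putting
\[
\g{[\xi,\xi']}{\zeta}=\g{J_\zeta\xi}{\xi'}:=c(\zeta;\xi,\xi').
\]
Let $N$ be the corresponding group. The Koszul formula gives
\[
\Gamma_\xi\xi'=\tfrac12[\xi,\xi'],\qquad\Gamma_\xi\zeta=\Gamma_\zeta\xi=-\tfrac12J_\zeta\xi,\qquad\Gamma_\zeta\zeta'=0 .
\]
By \eqref{A1}, there is a map $Z:M\to\fz$ with $dZ=\theta+\frac12[F,dF]$. Put $f:=\exp(F+Z)$. This is an embedding, because $F$ is one, and $f^{-1}df=dF+\theta$.

By \eqref{M}, the map $\Psi:=\vi+\psi$ is an isometric embedding of $V$ into $f^*TN$, written in the left trivialization. It extends $df$. Equations \eqref{A} and \eqref{B} say that $(D_x\Psi)v=-\Gamma_{\Psi x}\Psi v$, that is, $\nabla^N_x(\Psi v)=\Psi(D_xv)$. Hence the second fundamental form of $f$ is $\Psi\circ h$, the subbundle $\Psi(E)$ of the normal bundle is parallel, and the normal connection restricts to $\nabla$ on it. So $f$ is parallel. Equation \eqref{eq:Gamma} follows from \eqref{eq:prime}.
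\end{proof}

\subsection{Positive kernels}
The next proposition, proved in the appendix, lets us prescribe jets of kernels along the diagonal while keeping control of positivity. Let $\be:=\sum e_a\otimes e_a$, where the $e_a$ are the above generators of $\cZ$ or $\cV$. A kernel $k$ has three components, in $\cA\otimes\cA$, $\cA\otimes\Gamma(E^*)$ and $\Gamma(E^*)\otimes\Gamma(E^*)$.

\begin{proposition}\label{p:kernel}
There are non-empty cones of \emph{admissible} kernels in $S^2\cZ$ and in $S^2\cV$ with the following properties.
\begin{enumerate}
\item Let $\kappa$ be admissible. For every sufficiently large $d$ there is a polynomial $\chi(s)$ of degree at most $d$, divisible by $(s-1)^9$, such that $\kappa+\chi(\g pq)\,\be$ is a positive definite element of $S^2\cZ_d$, respectively $S^2\cV_d$.
\item An admissible kernel can be changed into another admissible kernel by an increment $\delta l$ or $\delta k$ of any of the following kinds. All prescribed tensors are polynomial.
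\begin{enumerate}
\item[(1)] $\delta\g{\theta_x}{\theta_y}$ is a given positive definite tensor.
\item[(2)] $\delta l$ vanishes to order $1$, and $\delta\g{\nabla_z\theta_x}{\theta_y}$ is a given tensor, skew in $x,y$.
\item[(3)] $\delta l$ vanishes to order $2$, and $\delta\g{\nabla_x\theta_y}{\nabla_x\theta_y}$ is a given biquadratic form which lies everywhere in the interior of the convex cone spanned by the forms $\alpha(x)^2\alpha'(y)^2$.
\item[(4)] $\delta\g{\vi v}{\vi v'}$ is a given positive definite form on $V$.
\item[(5)] $\delta\g{\vi v}{\vi v'}=0$, and $\delta\g{F_{xy}}{\eta_u}$ is a given tensor, symmetric in $x,y$.
\item[(6)] The three components of $\delta k$ vanish to the orders $6$, $3$ and $1$, and $\delta\g{F_{xyz}}{\eta_u}$ and $\delta\g{\nabla_z\eta_{u'}}{\eta_u}$ are given tensors, symmetric in $x,y,z$ and skew in $u,u'$, respectively.
\end{enumerate}
\end{enumerate}
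\end{proposition}

\section{Existence of models}\label{se:4}
In this section, $M$ is moreover curvature homogeneous. We fix a polynomial 1-form $\tau$ with values in $\so(TM)$ such that
\begin{equation}\label{eq:tau}
\nabla_zR+\tau_z\cdot R=0 .
\end{equation}
It exists by \eqref{eq:least}. We write $\tau_z(x,y)=\g{\tau_zx}{y}$.

\begin{theorem}\label{th:exist}
For every sufficiently large $t$ there is a model with $\g{K_{zx}}{F_y}+\g{\omega_{zx}}{\theta_y}=\tau_z(x,y)$.
\end{theorem}

For a tensor $B(x,y;z,w)$ which is symmetric in each pair, put
\[
B^\wedge(x,y):=B(x,x;y,y)+B(y,y;x,x)-2B(x,y;x,y).
\]
The space $S^2\otimes S^2$ is the sum of three inequivalent irreducible modules for the general linear group: $S^4$, $\Lambda^2(S^2)$, and the space of sectional curvature forms. The operator $B\mapsto B^\wedge$ annihilates the first two and is multiplication by $3$ on the third. For vector valued symmetric tensors $a,b$ we write $a\wedge b:=\frac12\g ab^\wedge$. For example, $h\wedge h=3t\,|x\wedge y|^2$. The Hessian of $F$ is denoted by $F''$.

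\subsection{The choice of the kernels}
\begin{lemma}\label{le:K}
For large $t$ there are admissible kernels $l,k$ which satisfy \eqref{M} and
\begin{align}
&\g{\theta_x}{\theta_y}=\tfrac14\g xy,\qquad\g{\nabla_z\theta_x}{\theta_y}=\tau_z(x,y),\tag{K1}\label{K1}\\
&\g{K_{xy}}{\eta_u}=-\g{\theta_x}{\psi'_yu}-\g{\theta_y}{\psi'_xu},\tag{K2}\label{K2}\\
&K\wedge F''=-\g{\theta_x}{\nabla_y\omega_{xy}}-\g{\theta_y}{\nabla_x\omega_{yx}}.\tag{K3}\label{K3}
\end{align}
\end{lemma}

\begin{proof}
We first show that, given the other conditions, \eqref{K3} is a condition on the tensor $\Sigma$ defined by $\Sigma(x,x;y,y)=\g{\nabla_x\theta_y}{\nabla_x\theta_y}$. Write $\equiv$ for equality up to polynomial tensors which depend only on $g$ and $\tau$, and not on $t$.

Differentiating \eqref{K1} and using the Ricci identity, we get
\[
\g{\nabla_x\theta_y}{\nabla_z\theta_w}\equiv-\g{\nabla_x\nabla_z\theta_y}{\theta_w}\equiv\Sigma(x,z;y,w).
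\]
Hence $\g{\omega_{xy}}{\omega_{xy}}\equiv\frac14\Sigma^\wedge$ and $\sigma\wedge\sigma\equiv-\frac14\Sigma^\wedge$. The right side of \eqref{K3} is
\[
\equiv\g{\nabla_y\theta_x-\nabla_x\theta_y}{\omega_{xy}}\equiv-\tfrac12\Sigma^\wedge .
\]
By \eqref{M} and \eqref{K1} we have $\g{F_x}{F_y}=\frac34\g xy$, so $F''\wedge F''\equiv0$ by the Gauss equation. Moreover, $\eta\wedge\eta=h\wedge h-\sigma\wedge\sigma$. Equations \eqref{K2} and \eqref{eq:prime} give
\[
\g{K_{xy}}{\eta_{zw}}\equiv2\g{\sigma_{xy}}{\sigma_{zw}}-\tfrac12\g{h(x,y)}{h(z,w)}.
\]
Therefore,
\[
K\wedge F''=F''\wedge F''-\eta\wedge\eta-\eta\wedge K\equiv-\tfrac12h\wedge h+\tfrac14\Sigma^\wedge .
\]
So \eqref{K3} is equivalent to $\Sigma^\wedge=2t|x\wedge y|^2+Q_0$, with a polynomial sectional curvature form $Q_0$ which depends only on $g$ and $\tau$. This holds if
\begin{equation}\label{eq:Sigma}
\Sigma=t\,g\otimes g+\tfrac13Q_0 .
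\end{equation}

Now we use Proposition~\ref{p:kernel}(b). Start with a small admissible $l$, and achieve \eqref{K1} by (1) and (2). These steps do not involve $t$. Since $g\otimes g$ is an interior point of the cone in (3), we can then achieve \eqref{eq:Sigma} for all large $t$.

Consider the form $\g v{v'}-\g{\psi v}{\psi v'}$ on $V$. It equals $\frac34g$ on $TM$, and its mixed part $-\g{\theta_x}{\sigma_{zw}}$ does not depend on $t$. On $h(x,y),h(z,w)\in E$, it is
\[
\equiv\tfrac t2\big(\g xz\g yw+\g xw\g yz\big)+4t\g xy\g zw .
\]
So it is positive definite for large $t$. Starting with a small admissible $k$, we achieve \eqref{M} by (4), and then \eqref{K2} by (5).
\end{proof}

We record some consequences. By \eqref{M}, the expression
\[
\tilde\tau_z(v,v'):=\g{\vi'_zv}{\vi v'}+\g{\psi'_zv}{\psi v'}
\]
is skew in $v,v'$. By \eqref{K1},
\[
\tilde\tau_z(x,y)-\tilde\tau_x(z,y)=2\g{\omega_{zx}}{\theta_y}=\tau_z(x,y)-\tau_x(z,y).
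\]
A tensor which is symmetric in its first two and skew in its last two arguments vanishes. Hence
\begin{equation}\label{eq:tt}
\tilde\tau=\tau\ \text{ on }TM,\qquad\g{K_{xx}}{F_y}=\tau_x(x,y)=-2\g{\theta_x}{\omega_{xy}} .
\end{equation}
Combining $\tilde\tau_x(u,y)=-\tilde\tau_x(y,u)$ with \eqref{K2}, we obtain
\begin{equation}\label{eq:mixed}
\g{\vi'_xu}{F_y}=\g{\theta_x}{\psi'_yu}-\g{\sigma_u}{\omega_{xy}} .
\end{equation}

\subsection{Solving the equations near the diagonal}
Let $l,k$ be as in Lemma~\ref{le:K}. We write the terms of $c$ as functions of three points $p,q,r$, where $p$ carries the $\cZ$-factor. A term which is not skew in $q,r$ is always understood to be followed by minus its transpose. Throughout, $\alpha\in\cZ$, $\beta,\beta'\in\Gamma(E^*)$ and $a,b\in\cA$.

Conditions \eqref{A1} and \eqref{A2} are easy to satisfy. If $l=\sum\alpha\otimes a\,db$, the terms $-\alpha(p)\,a(q)\,(b(r)-b(q))$ solve \eqref{A1}. If $-2\g{\cdot}{\psi'_xu}=\sum\alpha\;db(x)\,\beta(u)$, the terms $\alpha(p)\,(b(q)-b(r))\,\beta(r)$ solve \eqref{A2}. All further changes of $c$ in this subsection preserve these two conditions.

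The defect $\eps(x,v;\cdot)$ in \eqref{B} is a polynomial section over $M\times M$, where $p$ is the foot point of $x,v$, and $r$ is the variable of the last slot. It has four components
\[
\eps_{TF},\quad\eps_{EF},\quad\eps_{T\eta},\quad\eps_{E\eta},
\]
according as $v$ lies in $TM$ or $E$, and as the last slot is the function part or the $E^*$-part of $\cV$. For tangent $v$, the defect is symmetric in $x,v$, and
\[
\tfrac12\eps(x,x;\xi)=c(\theta_x;F_x,\xi)-\g{K_{xx}}{\xi}.
\]

We remove the Taylor terms of $\eps$ in $\ro:=r-p$ one at a time. Each leading term is extended to $\R^m$ by means of $\pi$. The linear algebra then takes place in fixed vector spaces, and all resulting coefficients are polynomials in $p$. Below, $P$ and $G$ denote homogeneous polynomials on $\R^m$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] The space of 1-forms on $\R^m$ whose coefficients are homogeneous of degree $j\geq1$ is the sum of two inequivalent irreducible $\mathrm{GL}(m)$-modules: the closed forms, and the forms which annihilate the Euler field. So a submodule contained in neither of them is the whole space.
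\end{itemize}

\begin{lemma}\label{le:F}
We can change $c$ so that $\eps_{TF}$ and $\eps_{EF}$ vanish to order $7$. If $\eps_{TF}$ vanishes to order $4$ at the outset, then $c(\sigma_u;F_x,F_{yz})$ is not changed.
\end{lemma}

\begin{proof}
Consider the term of degree $j$ of $\eps_{TF}$, assuming that the lower ones vanish.

For $j=0$, we use terms $\alpha(p)P(r)$ with $P$ linear. They change the form in \eqref{A1} by an exact form. For $j=1$, the term vanishes by \eqref{A} and \eqref{eq:tt}.

For $j\geq2$, we use terms $\alpha(p)\,P(r-q)\,G(q-p)$ with $\deg P=3$ and $\deg G=j-2$. They vanish to third order at $q=r$. Up to a non-zero constant, they change the leading term by $\alpha(x)\,\vartheta_\ro(x)$, where
\[
\vartheta=dP\quad(j=2),\qquad\vartheta=P\,dG-G\,dP\quad(j=3),\qquad\vartheta=G\,dP\quad(j\geq4).
\]
For $j\geq3$ this produces every leading term, by $(*)$. For $j=2$ it produces $S^4\oplus\Lambda^2(S^2)$. So we must check that $B(x,x;y,y):=\frac12\eps(x,x;F_{yy})$ satisfies $B^\wedge=0$. Differentiating \eqref{A} gives
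\[
c(\zeta;F_x,F_{yy})-c(\zeta;F_y,F_{xy})=-2\g{\zeta}{\nabla_y\omega_{xy}} .
\]
Hence $B^\wedge=-2\g{\theta_x}{\nabla_y\omega_{xy}}-2\g{\theta_y}{\nabla_x\omega_{yx}}-2K\wedge F''$, which is zero by \eqref{K3}.

Next consider $\eps_{EF}$. A term $\alpha(p)\,\beta(q)\,P(r-q)$ with $\deg P\neq1$ preserves \eqref{A1}, \eqref{A2} and $\eps_{TF}$. It changes $\eps_{EF}$ by $\alpha(x)\beta(u)P(\ro)$. This removes the terms of all degrees $j\neq1$. The term of degree one is
\[
\eps(x,u;F_y)=2\g{\theta_x}{\psi'_yu}-2\g{\sigma_u}{\omega_{xy}}-2\g{\vi'_xu}{F_y},
\]
which vanishes by \eqref{eq:mixed}.

The last assertion holds because the terms used for $\eps_{TF}$ with $j\geq4$ vanish to order $5$ at $p=q=r$, and those used for $\eps_{EF}$ have an $E^*$-factor.
\end{proof}

Assume from now on that $c$ is as in Lemma~\ref{le:F}. By \eqref{A2} and \eqref{K2}, the component $\eps_{T\eta}$ vanishes on the diagonal. Its term of degree one is therefore a multiple of
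\[
\Delta_z(x,x;u):=\cN_z(x,x;\eta_u),
\]
where
\[
\cN_z(x,x;\xi):=c(\nabla_z\theta_x;F_x,\xi)+c(\theta_x;F_{zx},\xi)-\g{\nabla_zK_{xx}}{\xi}
\]
is the derivative of $\frac12\eps(x,x;\xi)$ with respect to $p$. Since $E=S^2TM$, we may regard $\Delta_z$ as an element of $S^2\otimes S^2$. The next lemma is the place where curvature homogeneity is needed.

\begin{lemma}\label{le:key}
We have $\Delta_z^\wedge=0$.
\end{lemma}

\begin{proof}
Put $\rho:=R^D(x,y)y\in TM$. Apply $D_x$ to equations \eqref{A} and \eqref{B} for the direction $y$, antisymmetrize in $x,y$, and then put $v=y$. Using \eqref{eq:prime}, we obtain
\begin{align}
c(\zeta;F_x,K_{yy})-c(\zeta;F_y,K_{xy})&=-2\g{\zeta}{\psi\rho},\label{eq:al}\\
c(\theta_x;K_{yy},\xi)-c(\theta_y;K_{xy},\xi)&=2\g{\vi\rho}{\xi}+3c(\omega_{xy};F_y,\xi).\label{eq:be}
\end{align}
The first equation holds for all $\zeta$. By Lemma~\ref{le:F}, the second holds when $\xi$ is a first or second derivative of $F$ at the same point.

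Subtract \eqref{eq:al} with $\zeta=\theta_x$ from \eqref{eq:be} with $\xi=F_x$. Since $\eps(\cdot,\cdot;K_{zw})=0$ on tangent vectors, the left side becomes $-2K\wedge K$. By \eqref{M} and \eqref{A}, the result is
\begin{equation}\label{eq:gauss}
\g\rho x=-K\wedge K-3\g{\omega_{xy}}{\omega_{xy}} .
\end{equation}

Lemma~\ref{le:F} also gives $\cN_z(x,x;F_{yy})=0$, hence $\Delta_z(x,x;y,y)=-\cN_z(x,x;K_{yy})$. Therefore
\[
-\Delta_z^\wedge=C(x,y)+C(y,x)-\nabla_z(K\wedge K),
\]
where, by \eqref{eq:al} and \eqref{eq:be},
\begin{align*}
C(x,y)&:=c(\nabla_z\theta_x;F_x,K_{yy})-c(\nabla_z\theta_x;F_y,K_{xy})+c(\theta_x;F_{zx},K_{yy})-c(\theta_y;F_{zx},K_{xy})\\
&\phantom:=-2\g{\nabla_z\theta_x}{\psi\rho}-2\g{F_{zx}}{\vi\rho}-3c(\omega_{xy};F_y,F_{zx}).
\end{align*}
We have $F_{zx}=\vi'_zx+\vi\, h(z,x)$ and $\nabla_z\theta_x=\psi'_zx+\psi\, h(z,x)$, and $\rho$ is tangent. So the first two terms add up to $-2\tilde\tau_z(x,\rho)=-2\g{\tau_zx}{\rho}$. The third terms of $C(x,y)$ and $C(y,x)$ add up to
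\[
3\big(c(\omega_{xy};F_{zx},F_y)+c(\omega_{xy};F_x,F_{zy})\big)=-3\nabla_z\g{\omega_{xy}}{\omega_{xy}},
\]
by the derivative of \eqref{A}. Using \eqref{eq:gauss}, we arrive at
\[
-\Delta_z^\wedge=(\tau_z\cdot R^D+\nabla_zR^D)(x,y,y,x).
\]
On $TM$, the tensors $R^D$ and $R$ differ by a tensor of constant curvature. So this expression vanishes by \eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{le:formal}
There are admissible kernels $l,k$ which satisfy \eqref{M} and \eqref{K1}, and some $c$ which satisfies \eqref{A1} and \eqref{A2}, such that $\eps$ vanishes to order $7$.
\end{lemma}

\begin{proof}
We first arrange that $\Delta=0$. Using \eqref{A2} and $\eps(x,u;F_{zx})=0$, we can write
\begin{equation}\label{eq:Delta}
\Delta_z(x,x;u)=-2\g{\nabla_z\theta_x}{\psi'_xu}+c(\sigma_u;F_x,F_{zx})-2\g{\vi'_xu}{F_{zx}}-\g{\nabla_zK_{xx}}{\eta_u}.
\end{equation}
Let $T$ be a polynomial section of $T^*M\otimes S^4T^*M$. Let $\Omega_z(u',u)$ be a polynomial tensor which is skew in $u,u'$. Define $W(u;x,y,z)$, symmetric in $x,y,z$, by
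\[
W(h(w,w);x,x,x):=12\,T(w;w,x,x,x).
\]
By Proposition~\ref{p:kernel}(b)(6), we can change $k$ so that $\delta\g{F_{xyz}}{\eta_u}=W$ and $\delta\g{\nabla_z\eta_{u'}}{\eta_u}=\Omega$. This preserves \eqref{M} and \eqref{K1}--\eqref{K3}. At the same time, we change $c$ by the function
\[
\delta c=T_p(\,\cdot\,;r-q,r-q,r-q,q+r-2p),
\]
which is already skew in $q,r$. Differentiation gives
\[
\delta c(\theta_x;F_x,F_{yyy})=-12\,T(x;x,y,y,y),\qquad\delta c(\sigma_u;F_x,F_{yz})=W(u;x,y,z).
\]
The first quantity is the change of $\g{K_{xx}}{F_{yyy}}$, so $\eps_{TF}$ still vanishes to order $4$. We apply Lemma~\ref{le:F} again, after which \eqref{eq:Delta} holds for the new data.

By the Leibniz rule, $\delta\g{F_{xy}}{\nabla_z\eta_u}=-W(u;x,y,z)$. Hence the four terms in \eqref{eq:Delta} change by $0$, $W$, $2W$ and $\Omega-W$, and
\[
\delta\Delta_z(x,x;w,w)=24\,T(w;w,x,x,z)+\Omega_z(h(x,x),h(w,w)).
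\]
The first summand is annihilated by $B\mapsto B^\wedge$, and its $S^4$-component is $24\,T(x;x,x,x,z)$. The map $T\mapsto T(x;x,x,x,z)$ is bijective: on the two summands in $(*)$ it is multiplication by $1$ and by $-\frac14$. So we can choose $T$ to cancel the $S^4$-component of $\Delta_z$, and then $\Omega$ to cancel the $\Lambda^2(S^2)$-component. By Lemma~\ref{le:key}, we now have $\Delta=0$.

The terms of degree $j\geq2$ of $\eps_{T\eta}$ are removed by terms
\[
\alpha(p)\,P(q-r)\,G(p-r)\,\beta(r),\qquad\deg P=2,\quad\deg G=j-1 .
\]
These preserve \eqref{A1}, \eqref{A2}, $\eps_{TF}$ and $\eps_{EF}$. They change the leading term by $\pm2\alpha(x)\,(G\,dP)_\ro(x)\,\beta$, so $(*)$ applies.

Finally, terms $\alpha(p)\,\beta(q)\,G(r-p)\,\beta'(r)$ affect only $\eps_{E\eta}$. They remove its terms of positive degree, and the part of $\eps(x,u;\eta_{u'})$ which is skew in $u,u'$. The symmetric part vanishes, because $\eps(x,u;\eta_u)=-2\tilde\tau_x(u,u)=0$ by \eqref{A2}.
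\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}
Take $l,k,c$ from Lemma~\ref{le:formal}. For large $d$, replace $l$ and $k$ by the positive definite kernels of Proposition~\ref{p:kernel}(a). This preserves \eqref{M} and \eqref{eq:tt}. It remains to correct $c$, and the point is to do so \emph{within} $\cZ_d\otimes\Lambda^2\cV_d$.

Below, $C$ denotes constants which do not depend on $d$. Each equation of a model has one \emph{free} slot, namely $\zeta$ or $\xi$. Its other slots are evaluated at a common point. Let $\cD_j$ be the space of sums of sections
\[
(r-p)^\gamma\,s(p)\otimes X(r),\qquad|\gamma|=j ,
\]
where $\gamma$ is a multi-index, $X$ lies in $\cZ_{d-j}$ or $\cV_{d-j}$ and occupies the free slot, and $s$ is a polynomial tensor of degree at most $d+C$. We have $\cD_j\subset\cD_{j-1}$, and differentiation with respect to $p$ maps $\cD_j$ into $\cD_{j-1}$.

Since $\g pr-1=\g p{r-p}$, the increments $\chi\,\be$ of the kernels belong to $\cD_9$. At most two derivatives of them enter the equations. The old defect $\eps$ does not depend on $d$, and lies in $\cD_7$ by \eqref{eq:ideal}. So the defects of \eqref{A2} and \eqref{B} belong to $\cD_7$. So does the 1-form in \eqref{A1}, after subtracting the old exact form.

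We cancel these defects summand by summand. In each summand, write $\gamma=\gamma_1+\gamma_2$ with $|\gamma_1|,|\gamma_2|\geq3$. Expand $s$ in the generators, and split each monomial coefficient as a product $s_1s_2$ of monomials of degree at most $d/2+C$.

\emph{Step 1.} For a summand $(p-q)^\gamma X(p)\otimes(s_1s_2\,d\ell_i)(q)$ in \eqref{A1}, we use a multiple of the term
\[
(p-q)^{\gamma_1}(p-r)^{\gamma_2}\,X(p)\,s_1(q)\,s_2(r)\,\big(\ell_i(r)-\ell_i(q)\big).
\]
For a summand in \eqref{A2}, which has an additional generator $\beta$ of $\Gamma(E^*)$, we use the same term multiplied by $\beta(r)$. In both cases the derivative must fall on the last bracket, so the summand is cancelled exactly. These terms vanish to third order at $p=q$ and at $p=r$. Hence they do not affect \eqref{B}.

\emph{Step 2.} For a summand $(r-p)^\gamma\,(s_1s_2\,d\ell_i\,d\ell_j)(p)\otimes X(r)$ in \eqref{B} with $v$ tangent, we use a multiple of
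\[
(s_1d\ell_i)(p)\;s_2(q)\big(\ell_j(q)-\ell_j(p)\big)\;(r-p)^{\gamma_1}(r-q)^{\gamma_2}X(r).
\]
It vanishes to third order at $q=r$, so \eqref{A1} and \eqref{A2} are preserved. Its transpose vanishes to third order at $p=q$, and does not contribute to \eqref{B}. The term itself cancels the summand. It also contributes to \eqref{B} for $v=u\in E$, through $c(\sigma_u;F_x,\cdot)$. Of the two derivatives which occur there, one must fall on $\ell_j(q)-\ell_j(p)$. So this contribution lies in $\cD_6$.

\emph{Step 3.} The remaining defect concerns \eqref{B} for $v\in E$, and lies in $\cD_6$. A summand $(r-p)^\gamma\,(s_1s_2\,d\ell_i\otimes\beta)(p)\otimes X(r)$ is cancelled by a multiple of
\[
(s_1d\ell_i)(p)\;(s_2\beta)(q)\;(r-p)^{\gamma_1}(r-q)^{\gamma_2}X(r).
\]
This has no effect on any other equation, for the same reasons as in Step~2.

Each of these terms has degree at most $d$ in the variable of $X$, and at most $d/2+C$ in the other two variables. For large $d$, the corrected $c$ therefore belongs to $\cZ_d\otimes\Lambda^2\cV_d$, and $(l,k,c)$ is a model. The formula for $\tau$ is \eqref{eq:tt}. \qed

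\subsection{Proof of Theorem~\ref{th:main} and of its corollaries}
The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) is Theorem~\ref{th:A}. The implication (a)$\Rightarrow$(c) follows from Theorem~\ref{th:exist} and Proposition~\ref{p:model}. \qed

\paragraph{Proof of Corollary~\ref{co:FKM}.}
The isoparametric hypersurfaces of \cite{FKM} are connected regular level sets of quartic polynomials on spheres, so they are algebraic. Their principal curvatures are constant, so they are curvature homogeneous by the Gauss equation. In infinitely many dimensions they are not orbits of groups of isometries of the sphere; the first such example has dimension $14$ \cite{FKM}. Their shape operators have rank at least three. By the Beez--Killing theorem, every local isometry is therefore induced by an isometry of the sphere, which preserves the whole hypersurface by analyticity. So these examples are not locally homogeneous. Now apply Theorem~\ref{th:main}. \qed

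\paragraph{Proof of Corollary~\ref{co:sym}.}
Choose a non-constant $a\in\cA$ and put $\tau_z:=R(z,\operatorname{grad}a)$. Since $M$ is symmetric, $\tau$ satisfies \eqref{eq:tau}. The function $|\tau|$ vanishes at the critical points of $a$, but not identically. Let $f:M\to N$ be the embedding given by Theorem~\ref{th:exist}. By \eqref{eq:Gamma}, the tangential part of $\Gamma$ along $f$ is $-\tau$. The isometry group of $N$ is generated by left translations and isometric automorphisms \cite{Wi}, so it preserves $\Gamma$. Hence every isometry of $N$ which preserves $f(M)$ also preserves $|\tau|$. Such isometries cannot act transitively on $f(M)$. \qed

\appendix
\section{Positive kernels with prescribed jets}
We prove Proposition~\ref{p:kernel}. The first two parts of the argument are the same for $\cZ$ and for $\cV$. Let $\mathbb S\supset M$ be the unit sphere of $\R^m$. By a \emph{smooth kernel} we mean a smooth symmetric section over $M\times M$.

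\paragraph{A neighbourhood of good kernels.}
Let $Z_j(\g pq)$ be the reproducing kernel of the spherical harmonics of degree $j$ on $\mathbb S$. Here $Z_j$ is a polynomial of degree $j$, and each of its derivatives at $1$ grows polynomially in $j$. Fix an integer $b$ so large that the Taylor polynomials $T_d$ of degree $8$ at $s=1$ of
\[
\Phi_d(s):=\sum_{j\leq d}(1+j)^{-2b}Z_j(s)
\]
are bounded independently of $d$. Choose $\Lambda$ so large that $\chi_0:=\Lambda\sum_{j\leq8}Z_j$ has the following property: for all $d$, the difference $\chi_0-T_d$ is a non-negative combination of $Z_0,\dots,Z_8$.

Let $\kappa$ be a polynomial kernel which is $C^{2b}$-close to $\chi_0\be$. Using $\pi$, write
\[
\kappa-\chi_0\be=\sum\kappa_{ij}(p,q)\,e_i(p)\otimes e_j(q)
\]
with polynomials $\kappa_{ij}$ which are $C^{2b}$-small on $M\times M$.

We may assume that they are small on $\mathbb S\times\mathbb S$, too. Indeed, $\kappa_{ij}|_{M\times M}$ has a small smooth extension. Since $M\times M$ is nonsingular, this extension differs from $\kappa_{ij}$ by a combination of the defining polynomials of $M\times M$ with smooth coefficients. Now approximate these coefficients by polynomials. We may also assume that $\kappa_{ij}(p,q)=\kappa_{ji}(q,p)$.

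The matrix kernel $(\kappa_{ij})$ then has norm less than one in $H^b\otimes H^b$, where $H^b$ is the Sobolev space with weights $(1+j)^b$. For $d$ at least its degree, $(\kappa_{ij}+\delta_{ij}\Phi_d)$ is therefore positive definite on the space of polynomials of degree at most $d$ on $\mathbb S$. Put $\chi:=\Phi_d-T_d$. This polynomial is divisible by $(s-1)^9$, and
\[
\kappa+\chi\be=(\kappa-\chi_0\be)+\Phi_d\be+(\chi_0-T_d)\be
\]
is positive definite in $S^2\cZ_d$, respectively $S^2\cV_d$.

Thus there is an open $C^{2b}$-ball $\mathcal B$ of smooth kernels around $\chi_0\be$ whose polynomial elements satisfy (a). Let $\cU$ be the open cone of all smooth kernels $\lambda\kappa+\kappa_+$, where $\lambda>0$, $\kappa\in\mathcal B$, and $\kappa_+$ is a finite sum of squares $s\otimes s$ of smooth sections. We define the \emph{admissible} kernels to be the polynomial elements of $\cU$.

They satisfy (a). For if $\lambda\kappa+\kappa_+$ is polynomial, we can approximate the sections $s$ by polynomial ones and absorb the error in $\kappa$, which then becomes polynomial.

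\paragraph{Exact correction of jets.}
Let $J$ assign to a smooth kernel its jet of some fixed order along the diagonal. For $k$, we allow a different order for each of the three components. There is a continuous linear operator $\Pi$ from jets to smooth kernels which preserves polynomiality and satisfies $J\Pi J=J$. It is constructed degree by degree, by evaluating the leading term on $\pi(p)(q-p)$, and is symmetrized at the end.

Let $\kappa$ be admissible. Suppose that a polynomial jet $\mathsf j$ is the $C^\infty$-limit of $J\kappa_\lambda$ as $\lambda\to\infty$, where the $\kappa_\lambda$ are finite sums of squares. By approximation, we may take the $\kappa_\lambda$ to be polynomial. Since $\cU$ is open and stable under adding squares,
\[
\kappa+\Pi(\mathsf j-J\kappa_\lambda)+\kappa_\lambda
\]
is admissible for large $\lambda$. Its jet is exactly $J\kappa+\mathsf j$. So for (b) it suffices to obtain each of the prescribed jets as such a limit.

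\paragraph{Oscillating sections.}
Let $w,a$ be smooth real functions, and let $\alpha,\alpha'$ and $\beta,\beta'$ be smooth real sections of $T^*M$ and $E^*$. For a complex section $s$, the kernel $\operatorname{Re}\big(s(p)\otimes\overline{s(q)}\big)$ is a sum of two squares. The table lists sections $s$, the orders of the jets, and the limit as $\lambda\to\infty$. In each row, all terms of the jet other than the indicated one tend to zero.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|l}
&s&\text{orders}&\text{limit}\\ \hline
(1)&\alpha&0&\g{\theta_x}{\theta_y}=\alpha(x)\alpha(y)\\
(2)&e^{i\lambda w}\lambda^{-1/2}(\alpha+i\alpha')&1&\g{\nabla_z\theta_x}{\theta_y}=dw(z)\,(\alpha\wedge\alpha')(x,y)\\
(3)&e^{i\lambda w}\lambda^{-1}\alpha&2&\g{\nabla_x\theta_y}{\nabla_x\theta_y}=dw(x)^2\alpha(y)^2\\
(4)&e^{i\lambda w}(-i\lambda^{-1}a,\ \beta)&2,1,0&\g{\vi v}{\vi v}=(a\,dw+\beta)(v)^2\\
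(5)&e^{i\lambda w}(\lambda^{-3/2}a,\ \lambda^{-1/2}\beta)&2,2,0&\g{F_{xx}}{\eta_u}=-a\,dw(x)^2\beta(u)\\
(6)&e^{i\lambda w}(i\lambda^{-5/2}a,\ \lambda^{-1/2}\beta)&5,3,1&\g{F_{xxx}}{\eta_u}=a\,dw(x)^3\beta(u)\\
(6)&e^{i\lambda w}(0,\ \lambda^{-1/2}(\beta+i\beta'))&5,3,1&\g{\nabla_z\eta_{u'}}{\eta_u}=dw(z)\,(\beta\wedge\beta')(u',u)
\end{array}
\]
Only the first row (6) needs a comment. The first component of its kernel is
\[
\lambda^{-5}a(p)a(q)\cos\lambda\big(w(p)-w(q)\big).
\]
Its 5-jet along the diagonal is $O(\lambda^{-1})$, because the cosine is even.

In cases (2), (5) and (6), every tensor with the stated symmetries is a finite sum of the tensors in the last column. In cases (1), (3) and (4) we use the decomposition of Nash \cite{Na}. Near any point, a section of the interior of the relevant cone is a combination, with smooth positive coefficients, of finitely many generators which are constant in local coordinates and frames. A partition of unity by squares then expresses it globally as a finite sum of the required form. This proves (b). \qed

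\end{document}
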